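# Non-divergence of horospheres without geometric finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that almost every horosphere of a pinched negatively curved manifold is non-divergent, provided the Bowen–Margulis measure is finite and the hitting time of a compact set is integrable. On locally symmetric manifolds a moment of order $(\sqrt5-1)/2$ suffices, and this exponent is optimal. On geometrically finite manifolds of divergence type we determine when non-divergence holds at every radial vector.

## 1. Introduction

Let $M=\Gamma\backslash X$ be a complete Riemannian manifold of curvature at most $-1$, with $\Gamma$ non-elementary and of finite critical exponent $\delta$. The strong unstable manifolds of the geodesic flow $(g^t)$ are the horospheres. We ask how much of a large piece of horosphere can lie far out in $M$.

On a hyperbolic surface of finite area, Dani [Da] showed that a non-periodic horocycle spends all but an arbitrarily small fraction of its time in a compact set. In general, time is replaced by the measure $\mu$ that the Patterson measure induces on horospheres. One studies the averages on Hamenstädt balls
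$$M_{r,u}(\psi)=\frac1{\mu(B(u,r))}\int_{B(u,r)}\psi\,d\mu .$$
*Non-divergence* at $u$ means that the probabilities $(M_{r,u})_{r>0}$ on $T^1M$ form a tight family.

Schapira [S1] proved non-divergence at every *radial* vector (one whose backward endpoint is a radial limit point), uniformly on compact sets. She made two hypotheses: $M$ is geometrically finite, and every maximal parabolic subgroup $\Pi$ satisfies
$$\#\{\gamma\in\Pi:\ T\le d(o,\gamma o)<T+1\}\asymp e^{\delta_\Pi T}.\tag{$*$}$$

For geometrically finite manifolds of constant curvature, the almost everywhere statement is due to Rudolph [Ru], and quantitative versions to Tamam and Warren [TW]. In variable curvature, convergence of $M_{r,u}$ to the Bowen–Margulis measure $m$ is known for geometrically finite surfaces satisfying $(*)$ [S3], and for convex cocompact manifolds when the boundaries of balls are negligible [S2]. The shadow lemma behind [S1] has been extended to other cusps in [DSU, Chapter 17] and [BT].

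Our aim is to remove both hypotheses. We replace them with a moment condition on the hitting time $\tau_K(v)=\inf\{t\ge0:g^tv\in K\}$:
$$m\text{ is finite, and }\int\tau_K^{\,p}\,dm<\infty\text{ for some compact }K\subset T^1M.\tag{$H_p$}$$
When $m$ is finite we normalize it to be a probability.

**Theorem 4.1.** *Let $M$ have pinched negative curvature and satisfy $(H_1)$. For every $\varepsilon>0$ there is a compact set $K_\varepsilon$ such that, for $m$-almost every $u$,*
$$\liminf_{r\to\infty}M_{r,u}(K_\varepsilon)\ge1-\varepsilon .$$
*If $m$ is mixing, then $M_{r,u}\to m$ as $r\to\infty$, for $m$-almost every $u$.*

There is no assumption on the dimension, the ends or the boundaries of balls, and $\mu$ need not be doubling. "Almost every" cannot be replaced by "every radial" (Remark 5.3).

The conditions $(H_p)$ hold for all $p$ on the strongly positively recurrent manifolds of [GST], where recurrence is exponential. For geometrically finite groups of divergence type, the computation of [DOP] gives $(H_p)$ as soon as $\sum_{\gamma\in\Pi}d(o,\gamma o)^{1+p}e^{-\delta d(o,\gamma o)}<\infty$ for each $\Pi$. This is much weaker than $(*)$.

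One would hope that finiteness of $m$ is enough. It is not, even on locally symmetric manifolds, and there we find the exact moment needed. Put $p_*=(\sqrt5-1)/2$.

**Theorem 4.2.** *If $M$ is locally symmetric and satisfies $(H_{p_*})$, then $M_{r,u}\to m$ for $m$-almost every $u$.*

**Theorem 5.1.** *There is a complex hyperbolic surface that satisfies $(H_p)$ for every $p<p_*$ and on which, for $m$-almost every $u$, $M_{r,u}\to0$ vaguely along some sequence $r\to\infty$.*

The example uses the failure of the Besicovitch covering property in the Heisenberg group, found by Korányi–Reimann [KR] and Sawyer–Wheeden [SW]. Hochman [Ho] showed that such a failure obstructs ratio ergodic theorems for abstract non-singular actions. For the class of all pinched manifolds, the best exponent therefore lies in $[p_*,1]$. We do not determine it.

Finally we return to the setting of [S1], with no lower curvature bound, and give the optimal form of the uniform statement. Let $h(v)$ be the distance in $M$ from the base point of $v$ to $o$, and put
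$$S_\Pi(T)=\sum_{\gamma\in\Pi,\ d(o,\gamma o)\ge T}e^{-\delta d(o,\gamma o)},\qquad \omega(N)=\max_\Pi\ \sup_{T\ge N}\frac{S_\Pi(T+N)}{S_\Pi(T)},$$
with one subgroup $\Pi$ for each cusp.

**Theorem 6.1.** *Let $M$ be geometrically finite, with cusps, and of divergence type.*

**a.** *If $\omega\not\equiv1$, then $\omega$ decays exponentially, and $M_{r,u}(h>N)=O(\omega(N))$ uniformly in $r$ and in radial $u$ in a compact set. This rate is optimal.*

**b.** *If $\omega\equiv1$, non-divergence fails on a residual set of radial vectors of the non-wandering set.*

The condition in **a** is essentially the one under which [DSU] and [BT] show that the Patterson measure is doubling. Given doubling, the upper bound follows Schapira's argument.

Section 2 contains preliminaries. In Section 3 we cut horospheres into nested cubes and prove a large deviation estimate along arbitrary sets of times. Sections 4, 5 and 6 prove the theorems.

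## 2. Horospheres and hitting times

### 2.1 Generalities

We refer to [Ro] for background. Write $|\gamma|=d(o,\gamma o)$, $\pi$ for the base point map, $\beta$ for the Busemann cocycle, and $d_o=e^{-(\cdot|\cdot)_o}$, which is a distance on $\partial X$. Let $\Lambda$ be the limit set, $\nu$ the Patterson measure at $o$, and $\Omega=\{v:v^\pm\in\Lambda\}$. Sets and functions on $T^1M$ are identified with their lifts. Horospheres and their open balls are always taken in $T^1X$.

A horosphere is obtained by fixing the coordinates $\xi=v^-$ and $s=\beta_\xi(\pi v,o)$. Its distance and measure are
$$d^+(v,w)=\frac{e^s\,d_o(v^+,w^+)}{d_o(\xi,v^+)\,d_o(\xi,w^+)},\qquad d\mu(w)=\frac{e^{\delta s}\,d\nu(w^+)}{d_o(\xi,w^+)^{2\delta}}.\tag1$$
Up to normalization, $dm=d\mu\,e^{-\delta s}d\nu(\xi)\,ds$. The map $g^t$ multiplies $d^+$ by $e^t$ and $\mu$ by $e^{\delta t}$, so
$$M_{re^t,g^tv}(\psi)=M_{r,v}(\psi\circ g^t).\tag2$$
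One also has (see [PP, §2])
$$d(\pi v,\pi w)\le d^+(v,w)\le e^{d(\pi v,\pi w)/2}.\tag3$$

We shall often use the following consequence of (1).

**(B)** Fix $r$ and let $v\in\Omega$ be based at bounded distance from $o$. On $B(v,r)$, the map $w\mapsto w^+$ makes $d^+$ uniformly comparable to $d_o$, and $\mu$ to $\nu$. Its image contains a ball of definite radius about $v^+$. In particular $\mu(B(v,r))\asymp1$.

Until the end of Section 4, the curvature is pinched, $(H_p)$ holds for some $p>0$, and all vectors belong to $\Omega$.

### 2.2 Mass transport

For a Borel set $E\subset T^1M$, put
$$A_E(v)=\frac{\mu(E\cap B(v,12))}{\mu(B(v,1))}.$$
The next lemma is our substitute for doubling.

**Lemma 2.1.** *There is a constant $C$ such that $\int A_E\,dm\le C\,m(E)$ for all $E$.*

*Proof.* The measure $dm(v)\,d\mu(w)$ on pairs lying on a common horosphere is $\Gamma$-invariant and symmetric. Hence
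$$\int A_E\,dm=\int_E\int_{B(w,12)}\frac{d\mu(v)}{\mu(B(v,1))}\,dm(w).$$
A set of diameter less than $1$ contributes at most $1$ to the inner integral, so it suffices to cover $B(w,12)$ by boundedly many such sets. By (3), $\pi\circ g^2$ maps a $\frac13$-separated subset of $B(w,12)$ to a $1$-separated subset of a ball of radius $12e^2$ in $X$. Volume comparison bounds its cardinality. ∎

### 2.3 Hitting times

Put $f=g^2$, $\tau_R(v)=\min\{n\ge0:h(f^nv)\le R\}$ and $F_R(j)=m(\tau_R=j)$. The set $f^{-1}\{\tau_R\ge j\}$ is the disjoint union of $\{\tau_R\ge j+1\}$ and $\{h\le R,\ \tau_R\circ f\ge j\}$. Therefore
$$m(h\le R,\ \tau_R\circ f\ge j)=F_R(j).\tag4$$
Thus $F_R$ is non-increasing. Splitting according to the last passage in $\{h\le R\}$ gives
$$m\big(\tau_R\ge j,\ \ h\circ f^{-l}\le R\text{ for some }1\le l\le i\big)\le i\,F_R(j).\tag5$$

Fix $R_0$ so large that $\int\tau_{R_0}^p\,dm<\infty$ and $\{h<R_0\}$ contains a closed orbit. Write $F=F_{R_0}$ and $\tau=\tau_{R_0+12}$. By monotonicity, $F(j)=O(j^{-1-p})$.

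**Lemma 2.2.** *For all $R,r$ there is $C$ such that $\mu(B(v,r)\cap\{\tau\ge j\})\le CF(j)$ whenever $h(v)\le R$.*

*Proof.* By compactness it suffices to prove the bound, uniformly over horospheres, in a neighbourhood of any given vector $w_0$. Take a coordinate box $U=U^-\times U^+\times I$ about $w_0$ that injects into $T^1M$ and satisfies $\operatorname{diam}\pi U\le1$.

Every $\Gamma$-orbit is dense in $\Lambda$. So some $w_1\in U$ with $w_1^+=w_0^+$ is backward asymptotic to our closed orbit. Hence there are $i\ge1$ and a box $V^-\times V^+\times J\subset U$ about $w_1$ on which $h\circ f^{-i}<R_0$.

Let $E$ be the intersection of $\{\tau\ge j\}$ with $U^-\times V^+\times I$ and with one horosphere, and let $E^+$ be its set of forward endpoints. The distance between asymptotic rays does not increase, so $\tau_{R_0}\ge j$ on $V^-\times E^+\times J$. This set has $m$-measure at least $c\,\mu(E)$, and at most $iF(j)$ by (5). ∎

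## 3. Cubes and large deviations

### 3.1 Visits

Let $Z$ be the intersection of a horosphere with $\Omega$. By [KRS, Theorem 2.1], applied with ratio $e^{-2}$, there are nested countable Borel partitions $(\mathcal F_n)_{n\ge0}$ of $Z$ such that each *cube* $Q\in\mathcal F_n$ has a centre $z_Q$ with
$$Z\cap B(z_Q,\tfrac13e^{-2n})\subset Q\subset B(z_Q,2e^{-2n}).$$
We call $n$ the *level* of $Q$ and write $\mu_Q$ for the normalized restriction of $\mu$ to $Q$. All constants below are independent of $Z$ and of the partitions.

A cube of level $n$ is *low* if $h(f^nz_Q)\le R_0+14$. An integer $n\ge0$ is a *visit* of $w$ if the cube $Q_n(w)\in\mathcal F_n$ containing $w$ is low. By (3),
$$h(f^nw)\le R_0+12\ \Longrightarrow\ n\text{ is a visit of }w\ \Longrightarrow\ h(f^nw)\le R_0+16.\tag6$$

**Lemma 3.1.** *There are positive constants $C_0$ and $c_l$ such that, for every low cube $Q$ of level $n$:*

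**a.** *$\mu_Q(\text{no visit in }(n,n+j])\le C_0F(j)$ for all $j$;*

**b.** *$\mu_Q(Q')\ge c_l$ for every cube $Q'\subset Q$ of level $n+l$.*

*Proof.* For **a**, apply (6) and Lemma 2.2 to $f^{n+1}Q$, whose measure is bounded below by (B). For **b**, apply (B) to $f^nQ$ and $f^nQ'$. ∎

**Lemma 3.2.** *For each $l\ge1$ there is a summable sequence $\kappa_l(t)$ with the following property. Suppose that in each low cube $Q$ we mark a subcube $Q^*$, $l$ levels deeper. Let $Q_0$ be low, of level $n_0$. Outside a set of $\mu_{Q_0}$-measure $\kappa_l(t)$, every $w\in Q_0$ has visits $n_0\le n<n'\le n_0+t$ with $Q_{n'}(w)\subset Q_n(w)^*$.*

*Proof.* Let $n_0=\sigma_0<\sigma_1<\cdots$ be the successive visits. The event $w\in Q_{\sigma_{al}}(w)^*$ is determined at time $\sigma_{(a+1)l}$. Its probability, given the cube at time $\sigma_{al}$, is at least $c_l$. Moreover, if $\sigma_{il}>n_0+t$, then one of the first $il$ gaps exceeds $t/(il)$. So the exceptional set has measure at most
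$$(1-c_l)^i+C_0\,il\,F(\lfloor t/(il)\rfloor).$$
With $i=\lceil\log^2(t+2)\rceil$, this is summable in $t$. ∎

### 3.2 Equidistribution of cubes

We use the following theorem of Babillot [Ba]; see also [Ro, Chapter 3]. If $m$ is finite and mixing, then for every horosphere $H$ centred in $\Lambda$, every $\phi\in C_c(H)$ and every $\psi\in C_c(T^1M)$,
$$\int_H\phi\cdot\psi\circ g^t\,d\mu\longrightarrow\mu(\phi)\,m(\psi)\qquad(t\to+\infty).$$
By density this extends to $\phi\in L^1(\mu)$.

**Proposition 3.3.** *Suppose that $m$ is mixing and $\psi\in C_c(T^1M)$. Then $\mu_Q(\psi\circ f^{n+k})\to m(\psi)$ as $k\to\infty$, uniformly over all $n$ and all low cubes $Q$ of level $n$.*

*Proof.* Take low cubes $Q_i$ of levels $n_i$, and $k_i\to\infty$. It suffices to prove convergence along a subsequence. After applying $f^{n_i}$ and an element of $\Gamma$, we may assume that $n_i=0$ and that the centres converge to some $z$. The sets $Q_i^+$ of forward endpoints then eventually lie in a fixed compact subset of $\Lambda\setminus\{z^-\}$.

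Apply Lemma 3.2 with $l=2$, marking the subcube that contains the centre. Since $\frac13-4e^{-4}>\frac14$, the points of $Q_i$ within $e^{-2t}/4$ of its complement have relative measure at most $\kappa_2(t)$.

For fixed $t$, the functions $\min(1,4e^{2t}d^+(\cdot,Q_i^c))$, viewed on $\Lambda$, are equicontinuous by (B). They are within $O(\kappa_2(t))$ of $1_{Q_i^+}$ in $L^1(\nu)$. So we may assume that $1_{Q_i^+}\to1_E$ in $L^1(\nu)$, with $\nu(E)>0$.

Consider the vectors pointing to a given $\eta\in Q_i^+$ on the horospheres of $Q_i$ and of $z$. They are uniformly close for large $i$, and stay close in positive time. The densities in (1) also converge uniformly. Thus $\mu_{Q_i}(\psi\circ f^{k_i})$ differs by $o(1)$ from the average of $\psi\circ f^{k_i}$ over the subset of the horosphere of $z$ defined by $E$. Babillot's theorem applies to this average. ∎

### 3.3 Large deviations

Given $N\ge1$, call an integer $t$ *late* for $w$ if $w$ has a visit in $[0,t]$ but none in $(t-N,t]$. The next proof adapts the truncation method of Fuk and Nagaev [FN].

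**Lemma 3.4.** *Assume $(H_1)$ and let $0<\lambda<1$. There are $N$ and a summable sequence $(a_L)$ such that, for every cube $Q$ of level $0$ and every set $I$ of $L$ non-negative integers,*
$$\mu_Q(\text{more than }\lambda L\text{ elements of }I\text{ are late})\le a_L .$$

*Proof.* Put $G(x)=\sum_{j\ge x}F(j)$, so that $\sum_iG(i)<\infty$. Choose $N$ with $C_0G(N)\le\lambda/4$. We may assume that $L$ is large.

For $s\ge0$, list $I\cap[s+N,\infty)$ as $t_{s,1}<t_{s,2}<\cdots$. Let $Y_s$ be the number of these $t$ for which $s$ is the last visit in $[0,t]$. The number of late elements of $I$ is $\sum_sY_s$.

By Lemma 3.1, the probability of $Y_s\ge i$ given $\mathcal F_s$ is at most $C_0F(t_{s,i}-s)$. Put $q_i=C_0\sum_sF(t_{s,i}-s)$, omitting undefined terms. This sequence is non-increasing. Since $t_{s,i}-s\ge\max(i,N)$, and each pair $(s,t)$ corresponds to at most one $i$,
$$\sum_{i\ge x}q_i\le C_0L\,G(\max(x,N)).$$
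In particular $\sum q_i\le\lambda L/4$ and $\sum iq_i=O(L)$.

Let $y=\lfloor\lambda L/8\rfloor$. The probability that some $Y_s$ exceeds $y$ is at most $q_y\le 2C_0L\,G(y/2)/y$, which is summable in $L$.

Now put $Y_s'=\min(Y_s,y)$, $\theta=(\log L)/(2y)$ and $X_s=e^{\theta Y'_s}-1$. Then
$$\mathbb E(X_s\mid\mathcal F_s)\le x_s:=\theta\sum_{i\le y}e^{\theta i}\,C_0F(t_{s,i}-s).$$
The variable $X_s$ vanishes unless $s$ is a visit. On a low cube of level $s$, every $X_{s'}$ with $s'<s$ is constant. Expanding $\prod(1+X_s)$ and conditioning each monomial successively at its largest index, we get
$$\mathbb E\,e^{\theta\sum Y'_s}\le\prod_s(1+x_s)\le\exp\Big(\theta\sum_{i\le y}e^{\theta i}q_i\Big).$$
By convexity, $e^{\theta i}\le1+i\sqrt L/y$ for $i\le y$. So the last sum is at most $\lambda L/4+O(\sqrt L)\le\lambda L/2$. Markov's inequality gives
$$\mu_Q\Big(\sum Y_s'>\lambda L\Big)\le e^{-\theta\lambda L/2}\le L^{-2}.\qquad∎$$

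**Proposition 3.5.** *Keep $\lambda$ and $N$ as in Lemma 3.4. Suppose that either*

**a.** *$\psi$ is the indicator function of $\{h>R_0+16+2N\}$, or*

**b.** *$m$ is mixing, $\psi=\psi_0-m(\psi_0)$ with $\psi_0\in C_c(T^1M)$, and $|\psi|\le1$.*

*Then there is a summable sequence $(a'_L)$ such that, for every cube $Q$ of level $0$ and every set $I\subset[L,\infty)$ of $L$ integers,*
$$\mu_Q\Big(\tau\le L/2,\ \ \sum_{t\in I}\psi\circ f^t>4\lambda L\Big)\le a_L'.$$

*Proof.* Case **a** follows from (6) and Lemma 3.4.

In case **b**, use uniform continuity and Proposition 3.3 to choose $k$ with two properties. For every $t$, the function $\psi\circ f^t$ oscillates by at most $\lambda$ on cubes of level $t+k$, and its average on any low cube of level at most $t-k$ is at most $\lambda$. We may assume $L\ge2(k+N)$.

For $t\in I$, let $s_t$ be the first visit in $(t-k-N,t-k]$, and put
$$\Delta_t=\mathbb E(\psi\circ f^t\mid\mathcal F_{t+k})-\mathbb E(\psi\circ f^t\mid\mathcal F_{s_t}),$$
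with $\Delta_t=0$ if there is no such visit. On $\{\tau\le L/2\}$ we have
$$\psi\circ f^t\le\Delta_t+2\lambda+1_{\{t-k\text{ is late}\}}.$$
The variable $\Delta_t$ is bounded by $2$, is $\mathcal F_{t+k}$-measurable, and has mean zero given $\mathcal F_{t-k-N}$. Azuma's inequality, applied in each residue class modulo $2k+N$, gives $\mu_Q(\sum_{t\in I}\Delta_t>\lambda L)=O(e^{-cL})$. It remains to apply Lemma 3.4 to $I-k$. ∎

## 4. Horospherical averages

Note that the cubes of level $0$ that meet $B(v,e^2)$ lie in $B(v,12)$.

### 4.1 Variable curvature

**Theorem 4.1.** *Assume $(H_1)$. For every $\varepsilon>0$ there is a compact set $K_\varepsilon$ with $\liminf_{r\to\infty} M_{r,u}(K_\varepsilon)\ge1-\varepsilon$ for almost every $u$. If $m$ is mixing, $M_{r,u}\to m$ for almost every $u$.*

*Proof.* Let $\lambda,\psi$ be as in Proposition 3.5, and define the set of bad times
$$I(v)=\{t\in\mathbb N_{\ge1}:\ M_{r,v}(\psi\circ f^t)>7\lambda\text{ for some }r\in[1,e^2]\}.$$
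We show that $\#I(v)$ is integrable.

**First step: grouping the radii.** Say that $r\in[1,e^2]$ has class $i\ge0$ if
$$(1+\lambda)^i\le\frac{\mu(B(v,r))}{\mu(B(v,1))}<(1+\lambda)^{i+1}.$$
Choose one ball $B_i$ in each non-empty class. The averages of $\psi\circ f^t$ on two balls of the same class differ by at most $2\lambda$. Hence $I(v)\subset\bigcup_iI_i$, where $I_i$ is the set of $t\ge1$ for which the average on $B_i$ exceeds $5\lambda$.

**Second step: counting bad times.** Suppose $\#I_i\ge2L-1$, and choose $I\subset I_i\cap[L,\infty)$ with $L$ elements. The function $L^{-1}\sum_{t\in I}\psi\circ f^t$ is at most $1$ and has average greater than $5\lambda$ on $B_i$. It therefore exceeds $4\lambda$ on a proportion at least $\lambda$ of $B_i$. Summing Proposition 3.5 over the cubes of level $0$ that meet $B_i$, we obtain
$$\lambda(1+\lambda)^i\le a'_L\,A_\Omega(v)+A_{\{\tau>L/2\}}(v).$$
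Since $\#I_i\le2\sum_{L\ge1}1_{\{\#I_i\ge2L-1\}}$, it follows that
$$\#I(v)\le\frac2\lambda\sum_{i\ge0}(1+\lambda)^{-i}\sum_{L\ge1}\big(a'_LA_\Omega(v)+A_{\{\tau>L/2\}}(v)\big).$$
The right side is integrable by Lemma 2.1 and $(H_1)$.

**Third step: conclusion.** By invariance of $m$,
$$\sum_t m\{u:t\in I(f^{-t}u)\}=\int\#I(v)\,dm(v)<\infty.$$
The Borel–Cantelli lemma and (2) give $\limsup_{r\to\infty}M_{r,u}(\psi)\le7\lambda$ almost everywhere. Case **a**, with $\lambda=\varepsilon/7$, is the first assertion. For the second, apply case **b** to $\pm\psi$, with $\lambda\to0$ and $\psi_0$ in a countable dense set. ∎

### 4.2 Locally symmetric manifolds

Here $M$ is locally symmetric, scaled so that the maximum of the curvature is $-1$. Its length spectrum is non-arithmetic [Ki], so $m$ is mixing [Ba].

**Theorem 4.2.** *Under $(H_{p_*})$, $M_{r,u}\to m$ for almost every $u$.*

**Lemma 4.3.** *There is $l$ such that, for every ball $B$ of a horosphere, every low cube $Q$ has a subcube $Q^*$, $l$ levels deeper, that is contained in $B$ or disjoint from $B$.*

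*Proof.* Applying the flow and $\Gamma$, we may assume that $Q$ has level $0$ and lies at bounded distance from $o$. Identify $\partial X$ with the unit sphere of $T_oX$. The distance formula in the hyperbolic space over $\mathbb K$ [Mo, §19] gives
$$4\,d_o(\xi,\eta)^4=1-2\,\xi\cdot\eta+|P_\xi\eta|^2,$$
where $P_\xi$ is the orthogonal projection onto the $\mathbb K$-line through $\xi$. By (1), the forward endpoints of $B$ form a set $\{P<0\}$, where $P$ belongs to the finite-dimensional space $V$ of polynomials of degree at most $2$.

By (B), $Q^+$ contains one of finitely many fixed non-empty open sets $U\subset\Lambda$. If $P|_U=0$, then $U$ misses $\{P<0\}$. Otherwise $P$ has constant non-zero sign on some ball of $\Lambda$ contained in $U$. The radius of this ball can be bounded below, by compactness of the unit sphere of $V|_U$. In both cases (B) provides the subcube. ∎

*Proof of Theorem 4.2.* Write $p=p_*$, so that $1/p-1=p$. Let $\psi$ be as in Proposition 3.5**b**, and let $B=B(v,r)$ with $r\in[1,e^2]$.

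For $w\in B$, let $\sigma(w)$ be the first visit $n$ with $Q_n(w)\subset B$. The set $\{\sigma\le t/2\}$ is a disjoint union of low cubes of level at most $t/2$, to which Proposition 3.3 applies. To bound the rest of $B$, apply Lemma 3.2 from the first visit, with the marking of Lemma 4.3. We get, uniformly in $v$ and $r$ as $t\to\infty$,
$$|M_{r,v}(\psi\circ f^t)|\le o(1)+\kappa_l(\lfloor t/4\rfloor)A_\Omega(v)+A_{\{\tau>t/4\}}(v).\tag7$$
Take $v=f^{-t}u$. By Lemma 2.1 the integrals of the middle term are summable in $t$, so this term tends to $0$ almost everywhere.

For the last term, consider the set of $u$ such that $h(f^{-s}u)\le R_0$ and $h(f^{-s-i}u)>R_0$ for $1\le i\le s^p$. By (4) and time reversal, it has measure $F(\lfloor s^p\rfloor)$. Now
$$\sum_{s\ge1}F(\lfloor s^p\rfloor)\asymp\sum_{j\ge1}j^{1/p-1}F(j)=\sum_{j\ge1}j^pF(j)<\infty .$$
By Borel–Cantelli and recurrence, for almost every $u$ and all large $t$ there is $1\le i\le t^p$ with $h(f^{-t-i}u)\le R_0$. By (3), $h\circ f^{-i}\le R_0+12$ on $B(f^{-t}u,12)$. So the last term of (7) equals $A_{E_t}(f^{-t}u)$, where
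$$E_t=\{\tau>t/4,\ \ h\circ f^{-i}\le R_0+12\text{ for some }1\le i\le t^p\}.$$
By (5),
$$\sum_tm(E_t)\le\sum_tt^p\,m(\tau=\lfloor t/4\rfloor)<\infty.$$
Lemma 2.1 shows that this term also tends to $0$ almost everywhere, and (2) concludes the proof. ∎

## 5. Divergent horospheres

In this section $X$ is the complex hyperbolic plane, with curvature in $[-4,-1]$, and $\varphi=1+p_*=1/p_*$ is the golden ratio.

**Theorem 5.1.** *Some manifold $\Gamma\backslash X$ satisfies $(H_p)$ for all $p<p_*$, while for $m$-almost every $u$ the measures $M_{r,u}$ tend vaguely to $0$ along a sequence $r\to\infty$.*

The idea is to let one bundle of long excursions dominate $k$ different balls. It is then seen by $k$ times as many vectors, at no further cost in $(H_p)$.

### 5.1 A family of balls

For large $n$, put
$$T=2^n,\qquad L=T^\varphi,\qquad k=\lfloor T/n^2\rfloor .$$
The next lemma is a quantitative form of the examples of [KR] and [SW].

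**Lemma 5.2.** *For $n$ large and any $y_0\in\partial X$, there are $y_1,\dots,y_k$ within $e^{-T}$ of $y_0$ such that*
$$d_o(y_j,y_l)\ge d_o(y_j,y_0)+e^{-9T/8}\qquad(j\ne l,\ \ j,l\ge1).$$
*In particular $y_0,\dots,y_k$ are $e^{-9T/8}$-separated.*

*Proof.* In the ball model, $d_o(\eta,\eta')^2=|1-\langle\eta,\eta'\rangle|/2$, and we may take $y_0=(1,0)$. The coordinates $z=\eta_2/(1+\eta_1)$ and $\zeta=(1-\eta_1)/(1+\eta_1)$ range over $\{\operatorname{Re}\zeta=|z|^2\}$, and
$$d_o(\eta,\eta')^2=\frac{|\zeta+\bar\zeta'-2z\bar z'|}{|1+\zeta|\,|1+\zeta'|}.$$
Put $\epsilon=1/(2k)$ and $\lambda=\sin^2\epsilon$. Define $y_j$ by
$$z_j=e^{-T}\lambda^j\sqrt{\sin\epsilon}\;e^{2ij\epsilon},\qquad\zeta_j=e^{-2T}\lambda^{2j}e^{i(\pi/2-\epsilon)}.$$
Then $d_o(y_j,y_0)\le e^{-T}\lambda^j$. For $j<l$, multiply by $e^{-i(\pi/2-\epsilon)}$ and take the real part:
$$\begin{aligned}e^{2T}|\zeta_j+\bar\zeta_l-2z_j\bar z_l|&\ge\lambda^{2j}-\lambda^{2l}+2\lambda^{j+l}\sin\epsilon\,\sin((2l-2j-1)\epsilon)\\&\ge\lambda^{2j}+\lambda^{j+l+1}\ge(\lambda^j+\lambda^{k+2})^2 .\end{aligned}$$
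The denominators are $1+O(e^{-2T})$, and $\lambda^{k+2}=e^{-o(T)}$. The lemma follows. ∎

### 5.2 The group

A *letter* $s$ with centre $c_s\in\partial X$ and radius $\rho_s<1$ is the geodesic symmetry about the point of $[o,c_s)$ at distance $\log(1/\rho_s)$ from $o$. Thus $e^{-|s|}=\rho_s^2$. Let
$$D_s=\{x\in X\cup\partial X:(x|so)_o\ge|s|/2\}.$$
The involution $s$ maps the complement of $D_s$ into $D_s$, and $d_o(\cdot,c_s)=O(\rho_s)$ on $D_s$.

Write $d_{ss'}=d_o(c_s,c_{s'})$. Call an alphabet *separated* if $d_{ss'}\ge A(\rho_s+\rho_{s'})$ for $s\ne s'$, where $A$ is a large absolute constant. The sets $D_s$ are then disjoint, and $d_o\asymp d_{ss'}$ on $D_s\times D_{s'}$. By ping-pong, a reduced word beginning with $s$ maps $o$ into $D_s$. So if $\gamma$ ends with $s$, if $\gamma'$ begins with $s'\ne s$, and if $\eta\in D_{s'}\cap\partial X$, then
$$e^{-|\gamma\gamma'|}\asymp e^{-|\gamma|-|\gamma'|}\,d_{ss'}^{-2},\qquad e^{-\beta_\eta(\gamma^{-1}o,o)}\asymp e^{-|\gamma|}\,d_{ss'}^{-2},\tag8$$
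with absolute constants. For $A$ large, adding a letter at either end of a reduced word therefore increases $|\gamma|$ by at least $1$.

The letters thus generate a discrete free product $G$ of groups of order two. We take for $\Gamma$ its torsion-free subgroup of even words. It has the same exponent and Patterson density, so we may work with $G$.

**The alphabet.** Fix a small number $\delta\le1/100$, which will turn out to be the critical exponent. The *weight* of a word $\gamma$ is $e^{-\delta|\gamma|}$. Let $\mathcal C$ be the boundary of a real hyperbolic plane through $o$. On $\mathcal C$, $d_o$ is comparable to arc length.

Take three *base* letters, centred at three fixed points of $\mathcal C$, with a common weight $\theta\le1/2$ to be chosen later. Away from them, take arcs $I_n\subset\mathcal C$, $n\ge n_0$, converging to a point. We require $I_n$ to have length $\asymp n^{-2}$ and distance $\gtrsim n^{-2}$ from the other arcs.

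On $I_n$, place $\lceil n^3e^{4\delta T}/(kL)\rceil$ equally spaced points. At each such point $y_0$, put a *cluster of stage $n$*, consisting of:

- $k$ *short* letters of radius $e^{-2T}$, centred at the points $y_1,\dots,y_k$ of Lemma 5.2;
- $\lceil ne^{2\delta L-4\delta T}\rceil$ *long* letters of radius $e^{-L}$, with centres equally spaced on the arc of $\mathcal C$ of length $e^{-3T/2}$ about $y_0$.

For $\delta$ small and $n_0$ large the alphabet is separated, and a cluster of stage $n$ is at distance at least $e^{-T/2}$ from all others. A short letter has weight $e^{-4\delta T}$, while the long letters of one cluster have total weight $\asymp ne^{-4\delta T}$. Over the whole of stage $n$, the short letters have total weight $\asymp n^3/L$, and the long ones $\asymp n^4/(kL)$.

### 5.3 Proof of Theorem 5.1

**First step: sums over letters.** Let $\mathcal S$ be the set of short letters, or of long letters, of stage $n$, and let $q$ be its total weight. For every letter $s$,
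$$\sum_{s'\in\mathcal S\setminus\{s\}}e^{-\delta|s'|}d_{ss'}^{-2\delta}\lesssim nq+e^{-\delta T/2}.$$
Indeed, for equally spaced points on an arc of length $\ell$, the mean of $d_o^{-2\delta}$ from one point to the others is $O(\ell^{-2\delta})$. So the clusters not containing $s$ contribute $O(n^{4\delta}q)$. Within the cluster of $s$, pairs involving a short letter contribute $O((k+n)e^{-4\delta T+9\delta T/4})$. Pairs of long letters contribute $O(ne^{-4\delta T+3\delta T})$.

With an extra factor $|s'|^a$, the contribution of stage $n$ is therefore at most
$$n^{O(1)}\big(T^{a-\varphi}+T^{\varphi(a-1)-1}+L^ae^{-\delta T/2}\big).$$
This is summable in $n$ for $0\le a<\varphi$. By (8), if $n_0$ is large, every reduced word $\gamma$ satisfies
$$\sum_se^{-\delta|\gamma s|}\le\tfrac12e^{-\delta|\gamma|},\qquad\sum_s|s|^ae^{-\delta|\gamma s|}\le C_a\,e^{-\delta|\gamma|}.\tag9$$
The sums run over the non-base letters $s$ for which $\gamma s$ is reduced.

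A *block* is a reduced word whose last letter is a base letter and whose other letters are not. By (8), weights are multiplicative up to an absolute constant at a junction involving a base letter. By (9), the total weight of the blocks is $O(\theta)$, and
$$\sum_{\alpha\text{ block}}|\alpha|^ae^{-\delta|\alpha|}\lesssim\sum_{j\ge1}j^{a+1}2^{-j}<\infty\qquad(0\le a<\varphi).\tag{10}$$

**Second step: the critical exponent.** Let $Z_j(\theta)$ be the total weight of the reduced products of $j$ blocks. It is continuous in $\theta$, by dominated convergence. We have
$$Z_{i+j}\le CZ_iZ_j,\qquad Z_{i+j+1}\ge\theta Z_iZ_j.$$
For the second inequality, insert a base letter different from both of its neighbours.

Hence $Z_j\asymp e^{jP(\theta)}$, locally uniformly in $\theta>0$, and the function $P$ is continuous. Since $Z_1=O(\theta)$, we have $P(\theta)<0$ for small $\theta$. Words in the base letters give $Z_j\ge(2\theta)^j$, so $P(1/2)\ge0$. We choose $\theta$ with $P(\theta)=0$.

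The Poincaré series then diverges at $\delta$. By (9), its value at $\delta+\epsilon$ is $O(\sum_je^{-\epsilon j}Z_j)$, which is finite. So $G$ has exponent $\delta$ and is of divergence type. In particular $\nu$ has no atoms.

**Third step: the Patterson measure.** Let $[\gamma]$ be the set of limit points of the reduced words beginning with $\gamma$. We claim that
$$\nu[\gamma]\asymp e^{-\delta|\gamma|}.\tag{11}$$
For the lower bound, $[\gamma]$ contains $\gamma[b]$ for some base letter $b$.

For the upper bound, cut each word beginning with $\gamma$ just before its first base letter after $\gamma$, if there is one. By (8) and (9), these words carry a proportion $O(e^{-\delta|\gamma|})$ of the Poincaré series at any exponent in $(\delta,1)$. The closure of the corresponding orbit points is open in $\overline{Go}$, so the bound passes to the limit in Patterson's construction.

The sets $D_s$ cover all but one point of $\Lambda$. So all but countably many limit points are coded by infinite reduced words. By (9) and (11), almost every code is an infinite product $\alpha_1\alpha_2\cdots$ of blocks. Given the previous blocks, each admissible block $\alpha$ comes next with probability $\asymp e^{-\delta|\alpha|}$.

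**Fourth step: the moments.** Let $\Sigma$ be the set of pairs $(\xi,\eta)\in\Lambda^2$ with $\xi\in D_b$ and $\eta\notin D_b$ for some base letter $b$. If $\alpha$ is the first block of $\eta$, then $\alpha^{-1}(\xi,\eta)\in\Sigma$, and the geodesic $(\xi,\eta)$ passes at bounded distance from $o$ and from $\alpha o$.

Almost every geodesic is covered by $G$-translates of the segments between two such passages. Hence, for a large compact set $K$,
$$\int(1+\tau_K)^p\,dm\lesssim\sum_{\alpha\text{ block}}|\alpha|^{1+p}\,\nu[\alpha].$$
By (10) and (11), $(H_p)$ holds for every $p<\varphi-1=p_*$.

**Fifth step: escape of mass.** Let $\mathcal E_n$ be the set of limit points $\alpha_1\alpha_2\cdots$ such that, for some $i$:

- $\alpha_i=sb$, with $s$ a short letter of stage $n$ and $b$ a base letter;
- $|\alpha_1|+\dots+|\alpha_i|\le L/2$.

Consider the first $\lfloor L/n^2\rfloor$ blocks. Each has conditional probability $\gtrsim n^3/L$ of being of the form $sb$, so with probability $1-O(e^{-cn})$ one of them is. By (10) with $a=1$, their total length exceeds $L/2$ with probability $O(n^{-2})$. Thus, for almost every $u$, we have $u^-\in\mathcal E_n$ for all large $n$.

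Fix such a $u$, and put $\gamma=\alpha_1\cdots\alpha_{i-1}s$. The set $[\gamma]$ contains $u^-$ and has diameter $O(\rho_s)$ by (8). So it does not contain $u^+$ when $n$ is large. The vector $\gamma^{-1}u$ therefore points from $D_b$ to $D_s$. Write $\gamma^{-1}u=g^tv$, with $v$ based at bounded distance from $o$. By (8), $t=|\gamma|+O_u(1)$, so $T\le t\le L$.

Let $y_0$ be the centre of the cluster of $s$. By (1), the inequality
$$\frac{d_o(v^+,w^+)}{d_o(v^-,w^+)}<\frac{d_o(c_s,y_0)+e^{-5T/4}}{d_o(v^-,y_0)}$$
defines a ball $B$ centred at $v$. It forces $d_o(w^+,y_0)=O(e^{-T})$, and in that range it reads
$$d_o(c_s,w^+)<d_o(c_s,y_0)+e^{-5T/4}+O(e^{-2T}).$$
By Lemma 5.2, the endpoints of $B$ in $\Lambda$ consist exactly of $[s]$ and the sets $[s']$, for $s'$ a long letter of the same cluster. By (B) and (11), the long letters carry a proportion $1-O(1/n)$ of $\mu(B)$.

Let $w\in B$ point to $[s']$, with $s'$ long. Since $t\le L$, the point $\pi g^tw$ is at bounded distance from the point $x\in[o,c_{s'})$ with $d(o,x)=t$. For a reduced word $\gamma''$ beginning with $s''$,
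$$(x|\gamma''o)_o\le\log(1/\rho_{s''})+O(1)\le|\gamma''|/2+O(1).$$
The first inequality follows from $t\le L$ if $s''=s'$, and from separation otherwise. So $d(x,Go)\ge t-O(1)$.

The ball $\gamma g^tB$ is centred at $u$, and we have shown that $h\ge T-O(1)$ on a proportion $1-O(1/n)$ of it. Its radius tends to infinity with $n$, by (3). ∎

**Remark 5.3.** Keep only one cluster at each stage. The same proof then gives $(H_p)$ for every $p$. If $s_n$ is a short letter of stage $n$, the radial point $s_{n_0}b\,s_{n_0+1}b\cdots$ still lies in $\mathcal E_n$ for all large $n$. So Theorems 4.1 and 4.2 do not extend to all radial vectors.

## 6. Geometrically finite manifolds

We now assume only that the curvature is at most $-1$, and that $M$ is geometrically finite, with cusps, and of divergence type.

**Theorem 6.1.** **a.** *If $\omega\not\equiv1$, then $\omega$ decays exponentially, and $M_{r,u}(h>N)=O(\omega(N))$ uniformly in $r$ and in radial $u$ in a compact set. This rate is optimal.*

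**b.** *If $\omega\equiv1$, non-divergence fails on a residual set of radial vectors of $\Omega$.*

*Proof.* Fix an invariant family of disjoint horoballs at the parabolic points. On $\Omega$, the function $h$ is, up to a bounded error, the depth of the base point in this family.

Let $\xi$ be the fixed point of $\Pi$, and let $\mathcal D$ be a relatively compact fundamental domain for $\Pi$ in $\Lambda\setminus\{\xi\}$. Write $S=S_\Pi$ and $n(T)=\#\{\gamma\in\Pi:|\gamma|\le T\}$. The following standard estimates do not use $(*)$; see [S1, §2.5 and §3.3]. For $\gamma,\gamma'\in\Pi$ and $\eta\in\gamma\mathcal D$,
$$d_o(\xi,\eta)\asymp e^{-|\gamma|/2},\qquad\nu(\gamma\mathcal D)\asymp e^{-\delta|\gamma|},\qquad|\gamma\gamma'|\le\max(|\gamma|,|\gamma'|)+O(1).\tag{12}$$

**First step: balls in a cusp.** Taking powers of a fixed element, choose $\gamma_0\in\Pi$ with $|\gamma_0|-T$ large but bounded. By (12), $T+1\le|\gamma_0\gamma|\le T+O(1)$ whenever $|\gamma|\le T+1$. Hence
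$$S(T+1)\gtrsim e^{-\delta T}n(T+1),\qquad\text{and so}\qquad S(T+1)\asymp S(T).\tag{13}$$

Let $z\in\Omega$ point to the centre of a horoball and be based at depth $D\ge0$ in it. By [S1, Lemma 4.3], a vector $w$ on the horosphere of $z$ has signed depth
$$D-2\log^+d^+(z,w)+O(1).\tag{14}$$
Applying (B) and (12) at $g^{-D}z$ gives
$$\mu(B(z,r))\asymp e^{\delta D}S(2D-2\log r)\qquad(r\le e^D).\tag{15}$$

**Second step: doubling.** Suppose $\omega(N_0)<1$. The function $\omega$ is non-increasing and submultiplicative, so it decays exponentially. For $T\ge N_0$,
$$S(T)\lesssim S(T)-S(T+N_0)\le e^{-\delta T}n(T+N_0).$$
With (13), this gives $S(T)\asymp e^{-\delta T}n(T)$.

We claim that $\mu(B(v,2))\lesssim\mu(B(v,1))$ for $v\in\Omega$. By (B), we may assume that $v$ is based at large depth $D$ in the horoball at $\xi$. Modulo $\Pi$, the point $\pi v$ is then at bounded distance from the point $x\in[o,\xi)$ with $d(o,x)=D$. Let $\nu_x$ be the Patterson measure at $x$. By (12),
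$$\nu_x(\gamma\mathcal D)\asymp e^{-\delta D-\delta(|\gamma|-2D)^+}.$$
So
$$\mu(B(v,2))\lesssim\|\nu_x\|\asymp e^{-\delta D}n(2D)+e^{\delta D}S(2D),$$
and the last two terms are comparable.

If some vector of $B(v,1/2)$ points to $\xi$, then (15) gives the matching lower bound for $\mu(B(v,1))$. Otherwise $\pi v$ is at bounded distance from the geodesic $(\xi,v^+)$, and we may assume $v^+\in\mathcal D$. For $\eta\in\gamma\mathcal D$ with $|\gamma|\le2D$, we then have $d_x(v^+,\eta)\lesssim e^{|\gamma|/2-D}$. So the endpoints of $B(v,1)$ include every $\gamma\mathcal D$ with $|\gamma|\le2D-C$. This gives $\mu(B(v,1))\gtrsim e^{-\delta D}n(2D)$ and proves the claim. Applying the flow, we get doubling at every radius.

**Third step: the upper bound.** Let $u\in\Omega$ with $h(u)\le R$, and let $N$ be large in terms of $R$. By (14), the set $B(u,r)\cap\Omega\cap\{h>N\}$ is covered by balls $B_i'=B(z_i,Ce^{(D_i-N)/2})$ that meet $B(u,r)$. There is one for each horoball involved, and $D_i\ge N-C$.

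For $c=c(R)$ small, the balls $B_i=B(z_i,ce^{D_i/2})$ are disjoint and do not contain $u$. Thus
$$ce^{D_i/2}\le d^+(u,z_i)\le r+\tfrac c2e^{D_i/2},$$
and so $B_i\subset B(u,4r)$. By (13) and (15), $\mu(B_i')\lesssim\omega(N)\mu(B_i)$. Summing over $i$ and using doubling gives the bound.

If $u$ is radial and lies in a given compact set but not in $\Omega$, its horosphere contains a vector of $\Omega$ at bounded distance. Doubling reduces large radii to the previous case. Balls of bounded radius stay in a compact set.

**Fourth step: the lower bound.** Let $U\subset\Omega$ be open and non-empty. After translation by $\Gamma$, it contains a vector $u_0$ with $u_0^-=\xi$. For $T$ large, replace $u_0^-$ by a radial point of $\gamma\mathcal D$ with $|\gamma|=T+O(1)$, keeping the other coordinates. This gives a vector $u\in U$.

The vector $z$ of its horosphere pointing to $\xi$ has depth $T+O_U(1)$, and $d^+(u,z)=e^{T/2+O_U(1)}$. Take $r=2d^+(u,z)$, so that $B(z,r/2)\subset B(u,r)\subset B(z,2r)$. By (14) and (15),
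$$M_{r,u}(h>N)\ge c\,\frac{S(T+N+C_U)}{S(T-C_U)}\qquad(T\ge N+C_U),$$
with $c>0$ independent of $U$. So the supremum of the left side over $r$ and radial $u\in U$ is at least $c\,\omega(N+2C_U)$. By (13), this shows that the rate in **a** is optimal.

If $\omega\equiv1$, it shows that each set $\{u\in\Omega:\sup_rM_{r,u}(h>N)>c/2\}$ is dense. These sets are also open, because the supremum may be restricted to radii with negligible spheres, at which $M_{r,u}$ is continuous in $u$. Radial vectors are residual in $\Omega$, since there are only countably many parabolic points. Baire's theorem gives **b**. ∎
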